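\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{bipagain}{Theorem~\ref{thm:bip}}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\AK}{\textsc{Arc Kayles}}
\newcommand{\PC}{\textsc{Pos CNF}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\true}{\textsf{True}}
\newcommand{\false}{\textsf{False}}
\newcommand{\Pp}{$\mathcal P$-position}

\title{A short proof that Arc Kayles is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Bonnet's theorem that \AK{} is \PSPACE-complete,
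  based on a single pairing strategy.
  A variation of it shows that the game stays hard on bipartite graphs.
\end{abstract}

\section{Introduction}

In the 1970s, Schaefer~\cite{Schaefer76,Schaefer78} proved that many two-player
games on formulas and graphs are \PSPACE-complete, and left the case of \AK{}
open. A position of this game is an undirected graph. A move deletes the two
endpoints of an edge, and a player who cannot move loses. The associated problem
asks whether the first player wins on a given graph.

Algorithms are known for special graph families~\cite{Huggan16} and for graphs of
small vertex cover number~\cite{Hanaka26}. The partizan version, where each edge
is reserved for one of the players, is \PSPACE-complete under mis\`ere
play~\cite{Burke25} and under normal play~\cite{Burke26}, in the latter case even
on planar subcubic graphs~\cite{Tennenhouse26}. Schaefer's question itself was
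answered by Bonnet~\cite{Bonnet26} in September 2026.

\begin{theorem}[Bonnet]\label{thm:main}
  \AK{} is \PSPACE-complete.
\end{theorem}

Bonnet reduces from the formula game \PC. His graph contains a biclique between
clause vertices and variable vertices, and a special vertex~$s$ through which an
unsatisfied clause can be selected. A second gadget, attached to~$s$, lets the
player who deletes~$s$ choose a parity. Moves that do not simulate \PC{} are
refuted by computing the Sprague--Grundy values of the two parts and adding them.
This refutation only works while the second gadget is not exhausted and the
variable side of the biclique is at least as large as the clause side. Both parts
are therefore padded with pass moves, and the first player needs further phases
of strategy, with a separate endgame analysis, once these resources run out.

We keep Bonnet's source problem, his variable and clause gadgets, his biclique
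and his vertex~$s$. The new idea is to \emph{put $s$ into the biclique}, on the
side of the clauses. The biclique then offers the choice of parity by itself, and
one refutation works from the first move to the last. The second gadget, the pass
moves, the size thresholds and the endgame all disappear, and so does
Sprague--Grundy theory. The only result that we use without proof is the hardness
of \PC.

Bonnet's graphs contain triangles, and so do ours. However, the shorter argument
adapts to give the following strengthening, which is new as far as we know. It is
proved last, and Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:bip}
  \AK{} is \PSPACE-complete on bipartite graphs.
\end{theorem}

\paragraph{Proof outline.}
Suppose that a biclique meets all the edges of a graph, and that each of its
vertices has a pendant neighbor. If both sides have even size, the second player
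wins by copying the opponent. In our graph, every move either assigns a variable
or deletes one vertex from the clause side. A move of the second kind is refuted
by deleting one more vertex from that side, with or without a variable vertex, so
that both sides are even and $s$ (called $b_0$ below) is gone. There is a single
exception, which lets the second player win when a clause has been falsified.

\paragraph{Open questions.}
Bonnet asks about trees, planar graphs and graphs of bounded degree. Our
reductions still use a large biclique, and leave these cases open. He also treats
mis\`ere \AK, which we do not consider.

\section{Preliminaries}

We write $[n]:=\{1,\dots,n\}$. A \emph{pendant neighbor} of a vertex is a
neighbor of degree~1. Note that a move can delete a pendant neighbor of~$v$ only
by deleting $v$ too.

\subsection{Winning and losing moves}

A graph is a \emph{\Pp} if the player who has to move on it loses under optimal
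play. A move is \emph{winning} if it leads to a \Pp, and \emph{losing} otherwise.
In particular, a move is losing if the opponent has a reply leading to a \Pp.

\subsection{The \PC{} game}

An instance of \PC{} is a CNF formula $\varphi=C_1\land\dots\land C_m$ without
negations, on variables $x_1,\dots,x_n$. Two players, \true{} (who starts) and
\false, take turns claiming a new variable, and give it the value they are named
after. \true{} wins if the final assignment satisfies~$\varphi$, and \false{}
wins otherwise. Schaefer~\cite{Schaefer78} proved that deciding the winner is
\PSPACE-complete.

A clause is \emph{falsified} once all its variables have been set to false. In a
\emph{relaxed game} on~$\varphi$, there may be additional variables that do not
occur in~$\varphi$, and each player may give either value to the unassigned
variable they pick. The following standard observation (a similar one is used
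in~\cite{Bonnet26}) says that this freedom does not help the loser.

\begin{lemma}\label{lem:relaxed}
  The winner of \PC{} on $\varphi$ has a strategy in any relaxed game
  on~$\varphi$ that only assigns their own value, and ensures the following after
  $n$ moves in total. If the winner is \true, every clause contains a true
  variable (so no clause is ever falsified). If the winner is \false, some clause
  is falsified.
\end{lemma}
\begin{proof}
  The winner follows a winning strategy in an auxiliary play of \PC, which
  advances move for move with the real play. When this strategy claims a
  variable, the winner gives it their own value in the real play. When the
  opponent assigns a variable~$y$, this is recorded as claiming $y$ if $y$ is an
  unclaimed variable of the auxiliary play, and as claiming an arbitrary
  unclaimed variable otherwise. Unclaimed variables are thus always unassigned,
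  so the winner's moves are legal. The auxiliary play ends after $n$ moves. The
  variables claimed by the winner then meet every clause (for \true) or include a
  whole clause (for \false).
\end{proof}

In particular, adding an unused variable does not change the winner of \PC.
Neither does repeating a clause. Hence \PC{} remains \PSPACE-hard when $n$ and
$m$ are both odd.

\section{Hardness of Arc Kayles}

We call a graph $H$ \emph{balanced}, with \emph{sides} $L$ and~$R$, if $L$ and
$R$ are disjoint, possibly empty, sets of vertices such that:
\begin{itemize}
  \item $L\cup R$ induces the complete bipartite graph with parts $L$ and $R$,
  \item every edge has an endpoint in $L\cup R$, and every vertex of $L\cup R$
        has a pendant neighbor outside $L\cup R$, and
  \item $|L|$ and $|R|$ are even.
\end{itemize}

\begin{lemma}\label{lem:balanced}
  Every balanced graph is a \Pp.
\end{lemma}
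\begin{proof}
  Any move preserves the first two conditions, and deletes one vertex of~$L$, one
  vertex of~$R$, or one of each. A side that lost a vertex now has odd size, so
  it is nonempty. The second player deletes one more vertex from each such side,
  by playing a pendant edge or an edge between $L$ and~$R$. The graph is balanced
  again, so the second player always has a reply.
\end{proof}

Lemma~\ref{lem:balanced} is the value-zero case of Bonnet's biclique lemma. As he
points out, the underlying game is Berlekamp's impartial King game;
see~\cite[Theorem~3.8]{Gottlieb25}.

\begin{mainagain}
  \AK{} is \PSPACE-complete.
\end{mainagain}

\begin{proof}
  Each move deletes two vertices, so the game tree has linear depth and can be
  evaluated in polynomial space. For the hardness, let
  $\varphi=C_1\land\dots\land C_m$ be a \PC{} instance on $x_1,\dots,x_n$, with
  $n$ and $m$ odd.

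  \medskip\noindent\textbf{Construction.}
  The vertex set of the graph $G$ is the union of
  \[A:=\{a_0,\dots,a_m\},\qquad B:=\{b_0,\dots,b_m\},\]
  \[V:=\{v_1,\dots,v_n\},\qquad T:=\{t_1,\dots,t_n\},\qquad F:=\{f_1,\dots,f_n\}.\]
  Its edges (see Figure~\ref{fig:main}) are:
  \begin{itemize}
    \item all the edges between $B$ and $V$,
    \item $b_0a_0$, as well as $b_0a_j$ and $b_ja_j$ for every $j\in[m]$,
    \item $v_it_i$ and $v_if_i$ for every $i\in[n]$, and
    \item $b_jf_i$ whenever $x_i\in C_j$.
  \end{itemize}
  This takes polynomial time to build. During a play, the letters $A,B,V,T,F$
  refer to the vertices of these sets that have not been deleted.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.5pt},
                    every node/.style={font=\small}]
  \foreach \j in {0,1,2,3}{
    \node[vx,label=above:$a_\j$] (a\j) at (2*\j,1.3) {};
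    \node[vx] (b\j) at (2*\j,0) {};
  }
  \node[left=2pt] at (b0) {$b_0$};
  \foreach \j in {1,2,3} \node[right=2pt] at (b\j) {$b_\j$};
  \foreach \i in {1,2,3}{
    \node[vx,label=left:$v_\i$] (v\i) at (2*\i-1,-1.6) {};
    \node[vx,label=below:$t_\i$] (t\i) at (2*\i-1.4,-2.7) {};
    \node[vx,label=below:$f_\i$] (f\i) at (2*\i-0.6,-2.7) {};
    \draw[red,very thick] (t\i)--(v\i)--(f\i);
  }
  \foreach \j in {0,1,2,3}{
    \foreach \i in {1,2,3} \draw[gray] (b\j)--(v\i);
    \draw (a\j)--(b\j);
  }
  \foreach \j in {1,2,3} \draw (b0)--(a\j);
  \draw (b3) to[bend left=30] node[right] {$x_3\in C_3$} (f3);
\end{tikzpicture}
\caption{The graph $G$ for $n=m=3$, with only one of the edges $b_jf_i$ drawn.
  The biclique is gray and the assignment moves are red.}
\label{fig:main}
\end{figure}

  The edges $v_it_i$ and $v_if_i$ are the \emph{assignment moves}. They set $x_i$
  to true and to false, respectively. A position is \emph{regular} if it is
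  reached from $G$ by assignment moves only. In a regular position, $A$ and $B$
  are intact, $V$ corresponds to the unassigned variables, and $F$ to the
  variables that are not false. So, for $j\in[m]$, the vertex $b_j$ has a
  neighbor in $F$ exactly when $C_j$ is not falsified. Moreover, $|V|$ is odd on
  the first player's turns and even on the second player's turns.

  \begin{claim}\label{clm:deviation}
    In a regular position, a move that is not an assignment move is winning if
    and only if $|V|$ is even and the move is $b_0a_j$ for a falsified
    clause~$C_j$.
  \end{claim}
  \begin{claimproof}
    Every edge meets $B\cup V$, and every $v_i\in V$ has the pendant
    neighbor~$t_i$. Once $b_0$ is deleted, $a_k$ is a pendant neighbor of $b_k$
    for as long as both are present.

    Suppose that $|V|$ is even and $C_j$ is falsified. After the move $b_0a_j$,
    all the neighbors of $b_j$ are in~$V$. The graph is thus balanced, with sides
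    $\{b_k \mid k\in[m]\setminus\{j\}\}$ and~$V$, and the move is winning by
    Lemma~\ref{lem:balanced}.

    Against any other move that is not an assignment move, the opponent replies
    as follows. Here $j\in[m]$, the size $|V|$ is taken after the move, and $v$
    is any remaining vertex of~$V$.
    \begin{center}
    \begin{tabular}{lll}
      \toprule
      move & reply if $|V|$ is odd & reply if $|V|$ is even\\
      \midrule
      $b_ja_j$, $b_jv_i$ or $b_jf_i$ & $b_0v$ & $b_0a_0$\\
      $b_0a_0$ or $b_0v_i$           & $b_1v$ & $b_1a_1$\\
      $b_0a_j$                       & $b_jv$ & any edge from $b_j$ to $F$\\
      \bottomrule
    \end{tabular}
    \end{center}
    The bottom right reply exists: the move $b_0a_j$ does not change~$V$, so in
    this case $C_j$ is not falsified. In all six cases, the move and the reply
    together delete $b_0$ and exactly one other vertex of~$B$, delete no $a_k$
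    without also deleting~$b_k$, and leave $|V|$ even. As $|B|=m-1$ is now even,
    the graph is balanced with sides $B$ and~$V$. So the move is losing by
    Lemma~\ref{lem:balanced}.
  \end{claimproof}

  Sequences of assignment moves are exactly the plays of the relaxed game
  on~$\varphi$ with no additional variable, the first player being \true.

  \begin{claim}\label{clm:false}
    If \false{} wins \PC{} on $\varphi$, then the second player wins on~$G$.
  \end{claim}
  \begin{claimproof}
    While the position is regular, he follows the strategy of
    Lemma~\ref{lem:relaxed}. As $|V|$ is odd on the first player's turns, she
    loses by Claim~\ref{clm:deviation} unless she keeps playing assignment moves.
    If she does, then after $n$ moves it is his turn, $V$ is empty, and some
    clause $C_j$ is falsified. He wins by playing~$b_0a_j$.
  \end{claimproof}

  \begin{claim}\label{clm:true}
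    If \true{} wins \PC{} on $\varphi$, then the first player wins on~$G$.
  \end{claim}
  \begin{claimproof}
    While the position is regular, she follows the strategy of
    Lemma~\ref{lem:relaxed}. She always has an assignment move, since $|V|$ is
    odd on her turns. No clause is ever falsified, so the second player loses by
    Claim~\ref{clm:deviation} as soon as he makes any other kind of move. If he
    never does, he is the one who runs out of moves.
  \end{claimproof}

  Claims~\ref{clm:false} and~\ref{clm:true} show that the reduction is correct.
\end{proof}

To make the graph bipartite, we let unused variables take the place of the real
ones in the biclique.

\begin{bipagain}
  \AK{} is \PSPACE-complete on bipartite graphs.
\end{bipagain}

\begin{proof}
  We first extend Lemma~\ref{lem:balanced}. Let $L,R,S$ be disjoint vertex sets
  of a graph. Suppose that their union induces the complete bipartite graph with
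  parts $L,R$ plus the isolated vertices of~$S$, that this union meets every
  edge, and that each of its vertices has a pendant neighbor outside it. Then the
  graph is a \Pp{} if $|L|$ is even and either
  \begin{itemize}
    \item[(a)] $|R|$ and $|S|$ are even, or
    \item[(b)] $|R|$ and $|S|$ are odd, and $|R|>|L|$.
  \end{itemize}
  In case~(a), the second player copies each move as before, answering a move in
  $S$ by another one. In case~(b), he copies any move that deletes a vertex
  of~$L$. This is possible since then $|R|>|L|\geqslant2$, and it preserves~(b).
  If a move deletes only a vertex of $R$ (resp.~of~$S$), he plays a pendant edge
  at $S$ (resp.~at~$R$) and reaches case~(a).

  Now take $\varphi$ with $n$ and $m$ odd, add $n+m$ unused variables, and build
  $G$ on these $2n+m$ variables. Split $V$ into $U:=\{v_i\mid i\leqslant n\}$ and
  $W:=\{v_i\mid i>n\}$, and remove the edges between $B$ and~$U$. The resulting
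  graph is bipartite, one color class being $B\cup U\cup\{t_i,f_i\mid i>n\}$.

  We reuse the table of Claim~\ref{clm:deviation}, with $v$ taken in~$W$. Each
  reply in it leaves $|B|=m-1$ and $|U|+|W|$ even. By the extended lemma with
  $(L,R,S)=(B,W,U)$, the reply is winning provided that, after it, $|U|$ is even
  or $|W|\geqslant m$. Under the same proviso, the move $b_0a_j$ is winning in a
  regular position where $|V|$ is even and $C_j$ is falsified (take
  $L=\{b_k \mid k\in[m]\setminus\{j\}\}$).

  Suppose that \false{} wins on~$\varphi$. The second player applies
  Lemma~\ref{lem:relaxed} with the $n+m$ additional variables. If the first
  player departs from assignment moves within the first $n$ moves, she does so
  with $|V|$ odd, and he replies according to the table. These two moves delete
  one vertex of $V$ in total. Otherwise, after $n$ moves $|V|=n+m$ is even and
  some $C_j$ is falsified, and he plays~$b_0a_j$. Either way at most $n$ vertices
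  of $V$ have been deleted, so $|W|\geqslant m$ throughout, and he wins.

  Suppose that \true{} wins on~$\varphi$. The first player opens in $U$ and
  follows Lemma~\ref{lem:relaxed} there, with no additional variable. She answers
  each assignment move in $W$ by another one in~$W$. Thus $|U|$ and $|W|$ are
  even after each of her moves, she always has an answer, and no clause is ever
  falsified. If the second player departs from assignment moves, $|U|$ stays
  even, so $W$ is nonempty whenever $|V|$ is odd. The reply of the table is then
  available, and winning.
\end{proof}

\paragraph{AI disclosure.}
The proofs and the text of this note were produced by an AI system (Claude),
starting from Bonnet's paper~\cite{Bonnet26}.

\end{document}
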